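\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}^{2}(\mathbb{C}^{+})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Affine density and reproducing kernels]{Affine density, reproducing kernels and a theorem of Abreu and Speckbacher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Nyquist rate of Abreu and Speckbacher for frames and Riesz sequences generated by a Fuchsian group in the phase space of a Laguerre wavelet. The proof consists of writing the diagonal of the reproducing kernel as a sum over the group and integrating it over a fundamental domain. Its only tool is the Riesz representation theorem. It needs no von Neumann algebras, no harmonic analysis on $PSL(2,\mathbb{R})$, no square root of the frame operator and no invariance property of the phase space. With one extra term, it also covers complete and minimal orbits, including those with a stabilizer. The original statement contains a compactness claim, already known to be false, and a numerical value that is off by $2\pi$. We correct the value and prove compactness for decaying generators, which include the reproducing kernels.
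\end{abstract}

\maketitle

\section{Introduction}

In the hyperbolic plane, a fixed proportion of the area of a large disc lies near its boundary. Density theorems for sampling and interpolation therefore cannot be proved there by counting points in a large set and discarding the boundary terms. For orbits of a Fuchsian group one can work with a single fundamental domain instead, and the problem becomes one of evaluating the right integral over it.

In this note we show that the integral of the diagonal of the reproducing kernel can be evaluated directly, in a few lines. This proves the main theorem of \cite{AS}, with the two corrections explained in Remark~\ref{rem:printed}.

\subsection{The Nyquist rate}

A Nyquist rate is a critical density: frames need at least this many points per unit volume, and Riesz sequences allow at most this many. Landau \cite{La} found it for band-limited functions, and Seip \cite{Se} for Bergman spaces. Perelomov \cite{Pe} asked whether the completeness of coherent states indexed by a lattice is governed in a similar way by the covolume. For discrete series representations, this is answered by the theory of von Neumann dimension, see \cite{Be,Jo} and the survey \cite{RV}.

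\subsection{The affine density problem}

Abreu and Speckbacher \cite{AS} obtained a Nyquist rate for Fuchsian groups acting on the phase spaces of the Laguerre wavelets. They derive the invariance of these spaces under $PSL(2,\R)$ from a formula for the kernel in Jacobi polynomials, compute a von Neumann dimension by the method of Jones \cite{Jo}, and apply the criteria for cyclic and separating vectors.

The simplest earlier proof we know is the one given by Romero \cite[Section~2]{Ro}, following \cite{Ja2,RV} and later refined in \cite{Ve}. It has two ingredients. The first is the orthogonality relation for matrix coefficients on $PSL(2,\R)$, with the correct formal dimension. To obtain it one must know that the whole group acts on the phase space, which depends on the special behavior of the Laguerre wavelets under rotations (see \cite[Section~1]{Ro} and \cite{Ab}). The second is the operator $S^{-1/2}$, where $S$ is the frame operator. It commutes with the group and turns the orbit into a Parseval frame or an orthonormal sequence.

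\subsection{Reproducing kernels}

Our proof uses neither ingredient. We work in the closed span of the orbit, which is invariant under the discrete group for trivial reasons, and we integrate over a fundamental domain in the half-plane. All we need to know about the phase space is that its reproducing kernel is constant on the diagonal, as it is for every wavelet. The Laguerre functions enter only in the value of that constant.

Several ideas are borrowed. The integral we evaluate is the one that appears as a trace in \cite{Jo,AS}. The vector $G$ in Section~\ref{sec:main} is the canonical dual generator $S^{-1}F$, and the use of $\langle S^{-1}F,F\rangle\le 1$ to bound a density goes back to Janssen \cite{Ja1}. The regularization in Section~\ref{sec:complete} adapts a device used for Gabor systems in \cite[Section~6]{DLL}. Our contribution is to join the integral to the dual generator by the pointwise identity \eqref{eq:pointwise}, which makes the rest of the machinery unnecessary.

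\subsection{Outline}

Section~\ref{sec:results} states the results, Section~\ref{sec:background} fixes the conventions, and Section~\ref{sec:proofs} contains the proofs. The main theorem is proved in Section~\ref{sec:main}. The later subsections are complements on which it does not depend.

\section{Results}\label{sec:results}

Fix $\alpha>0$ and $n\in\mathbb{N}_0$. Let $\psi=\psi_n^\alpha$ be the wavelet with Fourier transform
\[
\widehat{\psi}(\xi)=\xi^{\alpha/2}e^{-\xi}L_n^\alpha(2\xi),\qquad \xi>0,
\]
where $L_n^\alpha$ is the Laguerre polynomial. The range of its wavelet transform is a closed subspace $\W$ of $L^2(\C^+,\mu)$, where $d\mu=y^{-2}dx\,dy$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in PSL(2,\R)$ and $f\in L^2(\C^+,\mu)$, put
\[
f_g(z)=\tau(g)f(z):=\left(\frac{|cz+d|}{cz+d}\right)^{2n+\alpha+1}f(gz).
\]
Throughout, $\Gamma\subset PSL(2,\R)$ is a Fuchsian group with a fundamental domain $\Omega$ of finite area $|\Omega|=\mu(\Omega)$.

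\begin{theorem}\label{thm:main}
Let $F\in\W$. If $\{F_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\W$, then
\begin{equation}\label{eq:frame}
|\Omega|\le\frac{C_\psi}{\|\psi\|_2^2}=\frac{4\pi}{\alpha}.
\end{equation}
If $\{F_\gamma\}_{\gamma\in\Gamma}$ is a Riesz sequence for $\W$, then
\begin{equation}\label{eq:riesz}
|\Omega|\ge\frac{C_\psi}{\|\psi\|_2^2}=\frac{4\pi}{\alpha}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:printed}
This is \cite[Theorem~2.1]{AS}, except on two points where that statement is incorrect. First, the quotient $C_\psi/\|\psi\|_2^2$ is evaluated there as $2/\alpha$. This omits the Plancherel constant, and is the threshold for the measure $\mu/2\pi$. Second, it is claimed that a frame can exist only if $\Omega$ is compact. Romero \cite{Ro} has pointed out that this is false.

One example settles both points. We use the following result, see \cite{Be} and \cite[Theorem~1.1(i)]{RV}. Consider an irreducible square-integrable unitary representation of $PSL(2,\R)$, and a lattice whose nontrivial conjugacy classes are all infinite. If the formal dimension times the covolume is less than $1$, then the lattice orbit of some vector is a Parseval frame. For $n=0$ and $\alpha=3$, the representation $g\mapsto\tau(g^{-1})$ on $\W$ is the holomorphic discrete series of weight $4$. Its formal dimension is $3/(4\pi)$ when covolume is measured by hyperbolic area. The group $PSL(2,\mathbb{Z})$ has infinite nontrivial conjugacy classes and $|\Omega|=\pi/3$, so the product is $1/4$. Hence a frame exists, although $\Omega$ is not compact and $|\Omega|>2/\alpha$.
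\end{remark}

Both hypotheses of Theorem~\ref{thm:main} include the condition that the $F_\gamma$ belong to $\W$. It is shown in \cite{AS} that this always holds. We give a short proof of this fact too.

\begin{proposition}\label{prop:inv}
For every $g\in PSL(2,\R)$ one has $\tau(g)\W\subset\W$.
\end{proposition}

Compactness does hold when the generator decays. We write $\rho$ for the hyperbolic distance. For reproducing kernels, compare \cite[Section~5]{KL}.

\begin{proposition}\label{prop:compact}
Suppose that $F\in\W$ satisfies $|F(z)|\le Me^{-\beta\rho(z,w)}$ for some $w\in\C^+$, $M>0$ and $\beta>1/2$. If $\{F_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\W$, then $\Gamma\backslash\C^+$ is compact.
\end{proposition}

For wavelet systems we thus recover the compactness asserted in \cite{AS}, together with the Nyquist rate.

\begin{corollary}\label{cor:wavelet}
Let $w\in\C^+$. If $\{\pi(\gamma w)\psi\}_{\gamma\in\Gamma}$ is a frame for $\Ha$, then $\Gamma\backslash\C^+$ is compact and \eqref{eq:frame} holds. If it is a Riesz sequence, then \eqref{eq:riesz} holds.
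\end{corollary}

Finally, the method works without any frame or Riesz bounds.

\begin{theorem}\label{thm:complete}
Let $F\in\W\setminus\{0\}$. The number $m$ of elements $\gamma\in\Gamma$ with $F_\gamma\in\C F$ is finite, and the following hold.
\begin{enumerate}
\item[$(i)$] If $\{F_\gamma\}_{\gamma\in\Gamma}$ is complete in $\W$, then $m|\Omega|\le 4\pi/\alpha$.
\item[$(ii)$] If $F$ is not in the closed span of $\{F_\gamma:F_\gamma\notin\C F\}$, then $m|\Omega|\ge4\pi/\alpha$.
\end{enumerate}
\end{theorem}

Here too the novelty lies in the proof. Bounds with stabilizers were obtained in \cite{CV} using von Neumann algebras. An elementary proof for frames and Riesz sequences is given in \cite{Ve}, where it is remarked that the method does not seem to give an equally simple proof for complete orbits.

\section{Background}\label{sec:background}

\subsection{Wavelets on the Hardy space}

We use $\widehat f(\xi)=\int_\R f(t)e^{-i\xi t}dt$, and identify $\Ha$ with the functions in $L^2(\R)$ whose Fourier transform vanishes for $\xi<0$. For $z=x+iy\in\C^+$, let $\pi(z)\psi(t)=y^{-1/2}\psi((t-x)/y)$. The wavelet transform of $f\in\Ha$ is
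\begin{equation}\label{eq:wt}
W_\psi f(z)=\langle f,\pi(z)\psi\rangle=\frac{\sqrt y}{2\pi}\int_0^\infty\widehat f(\xi)\,\overline{\widehat\psi(y\xi)}\,e^{ix\xi}\,d\xi .
\end{equation}
Plancherel's theorem in $x$, followed by integration in $y$, gives
\[
\|W_\psi f\|^2_{L^2(\mu)}=C_\psi\|f\|_2^2,\qquad C_\psi:=\int_0^\infty|\widehat\psi(\xi)|^2\,\frac{d\xi}{\xi}.
\]
So $\W=W_\psi(\Ha)$ is closed, and evaluation at $z$ is represented on $\W$ by the vector $C_\psi^{-1}W_\psi(\pi(z)\psi)$. For every $z$, this vector has squared norm
\[
\kappa:=\|\psi\|_2^2/C_\psi .
\]

\subsection{Frames and Riesz sequences}\label{sec:frames}

Let $\{F_\gamma\}$ be a family in $\W$ with closed span $V$, and let $Cf=(\langle f,F_\gamma\rangle)_\gamma$. The family is a \emph{frame} for $\W$ if $A\|f\|^2\le\|Cf\|_{\ell^2}^2\le B\|f\|^2$ for all $f\in\W$, with constants $A,B>0$. In this case $V=\W$. It is a \emph{Riesz sequence} if $c\mapsto\sum c_\gamma F_\gamma$ is an isomorphism of $\ell^2$ onto $V$. In this case the adjoint map, which is $C$, is an isomorphism of $V$ onto $\ell^2$.

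\subsection{The Laguerre functions}

Write $L=L_n^\alpha$ and $I_s=\int_0^\infty t^se^{-t}L(t)^2dt$. The polynomial $L$ is orthogonal to all polynomials of lower degree for the weight $t^\alpha e^{-t}$, and in particular to $L'$. Hence
\[
0=\int_0^\infty\big(t^\alpha e^{-t}L(t)^2\big)'dt=\alpha I_{\alpha-1}-I_\alpha .
\]
Since $C_\psi=2^{-\alpha}I_{\alpha-1}$ and $\|\psi\|_2^2=(2\pi)^{-1}2^{-\alpha-1}I_\alpha$, we get $\kappa=\alpha/(4\pi)$.

\subsection{Fuchsian groups}

We fix a matrix for each $g\in PSL(2,\R)$, taking the identity matrix for the neutral element $e$, and use principal powers. Each $\tau(g)$ is unitary on $L^2(\C^+,\mu)$, because $\mu$ is invariant. The automorphy factor $j(g,z)=cz+d$ satisfies $j(g'g,z)=\pm j(g',gz)j(g,z)$, so
\begin{equation}\label{eq:proj}
\tau(g)\tau(g')\text{ is a unimodular multiple of }\tau(g'g).
\end{equation}
As usual, the translates of the fundamental domain $\Omega$ cover $\C^+$ and overlap in null sets. Since $f_\gamma(z)\overline{h_\gamma(z)}=f(\gamma z)\overline{h(\gamma z)}$, it follows that
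\begin{equation}\label{eq:tiling}
\int_\Omega\sum_{\gamma\in\Gamma}f_\gamma(z)\overline{h_\gamma(z)}\,d\mu(z)=\langle f,h\rangle,\qquad f,h\in L^2(\C^+,\mu).
\end{equation}
The sum and the integral converge absolutely, as $f\overline h$ is integrable.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $V\subset\W$ be the closed span of the $F_\gamma$, and let $k_z\in V$ represent evaluation at $z$ on $V$. Then $k_z(z)=\|k_z\|^2\le\kappa$, with equality if $V=\W$. Under either hypothesis,
\[
[f,h]:=\langle Cf,Ch\rangle_{\ell^2}=\sum_{\gamma\in\Gamma}\langle f,F_\gamma\rangle\langle F_\gamma,h\rangle
\]
is an equivalent inner product on $V$. By \eqref{eq:proj}, each $\tau(\gamma)$ permutes the orbit of $F$ up to unimodular factors, so it preserves $V$ and $[\cdot,\cdot]$.

The Riesz representation theorem provides $G,K_z\in V$ with
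\begin{equation}\label{eq:rep}
\langle f,F\rangle=[f,G],\qquad f(z)=[f,K_z],\qquad f\in V.
\end{equation}
Replacing $f$ by $\tau(\gamma)^{-1}f$ in the first equation gives $\langle f,F_\gamma\rangle=[f,G_\gamma]$. In particular $\langle F_\gamma,K_z\rangle=[G_\gamma,K_z]=G_\gamma(z)$, and therefore
\begin{equation}\label{eq:pointwise}
k_z(z)=[k_z,K_z]=\sum_{\gamma\in\Gamma}\langle k_z,F_\gamma\rangle\langle F_\gamma,K_z\rangle=\sum_{\gamma\in\Gamma}\overline{F_\gamma(z)}\,G_\gamma(z).
\end{equation}
Integrating over $\Omega$ and using \eqref{eq:tiling}, we obtain
\[
\int_\Omega k_z(z)\,d\mu(z)=\langle G,F\rangle=[G,G].
\]
By \eqref{eq:rep}, $[G,G]$ is the squared norm of the coordinate functional $c\mapsto c_e$ on the subspace $C(V)$ of $\ell^2(\Gamma)$. For a frame, $V=\W$, and so $\kappa|\Omega|=[G,G]\le1$. For a Riesz sequence, $C(V)=\ell^2(\Gamma)$, and so $\kappa|\Omega|\ge[G,G]=1$. \hfill$\Box$

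\begin{remark}
The proof applies unchanged to every reproducing kernel subspace of $L^2(\C^+,\mu)$ whose kernel is constant on the diagonal. This includes the orthogonal sums of eigenspaces of the Maass operator considered in \cite{AS}, for which the constants $\kappa$ add up.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:inv}}

The functions with Fourier transforms $\xi^{\alpha/2}e^{-i\overline w\xi}$, $w\in\C^+$, are complete in $\Ha$. Indeed, if $f$ is orthogonal to all of them, then the integrable function $\widehat f(\xi)\xi^{\alpha/2}e^{-\xi}$ has zero Fourier transform. Their wavelet transforms are therefore complete in $\W$. To compute these, put $p=-i(z-\overline w)$, so that $\operatorname{Re}p>0$. Termwise integration of $L(t)=\sum_{k=0}^n\binom{n+\alpha}{n-k}(-t)^k/k!$ gives
\[
\int_0^\infty\xi^\alpha L(2y\xi)e^{-p\xi}\,d\xi=c_{n,\alpha}\,p^{-\alpha-1}(1-2y/p)^n,\qquad c_{n,\alpha}>0 .
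\]
By \eqref{eq:wt}, the wavelet transforms are thus nonzero multiples of
\[
E^w(z)=y^{(\alpha+1)/2}\left(\frac{\overline z-\overline w}{z-\overline w}\right)^{n}\big(-i(z-\overline w)\big)^{-\alpha-1}.
\]
Now replace $(z,w)$ by $(gz,gw)$, and write $j=cz+d$. Then $y$, $z-\overline w$ and $\overline z-\overline w$ are divided by $|j|^2$, $j\,(c\overline w+d)$ and $\overline j\,(c\overline w+d)$, respectively. Hence $E^{gw}(gz)$ is a constant multiple of $(j/|j|)^{2n+\alpha+1}E^w(z)$. The choice of branches affects only the constant, since $\C^+$ is connected. This says that $\tau(g)E^{gw}\in\C E^w$ for every $w$. So $\tau(g)$ maps a complete subset of $\W$ into $\W$. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:compact}}

Let $R$ be the distance from a point $z$ to the orbit $\Gamma w$. Small discs about the points of this orbit are disjoint, and $w$ has a finite stabilizer. Comparing areas, we see that $O(e^r)$ elements $\gamma$ satisfy $\rho(z,\gamma w)\le r$, uniformly in $z$. The lower frame inequality for $k_z$ now gives
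\[
A\kappa\le\sum_{\gamma\in\Gamma}|F(\gamma z)|^2\le M^2\sum_{\gamma\in\Gamma}e^{-2\beta\rho(z,\gamma w)}\le M'\sum_{l\ge\lfloor R\rfloor}e^{(1-2\beta)l},
\]
with $M'$ independent of $z$. The right side tends to $0$ as $R\to\infty$. So $R$ is bounded, and a fixed closed disc about $w$ meets every orbit of $\Gamma$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:wavelet}}

Let $F=W_\psi(\pi(w)\psi)$. For $f\in\W$, Proposition~\ref{prop:inv} shows that $\langle f,\tau(\gamma)^{-1}F\rangle=C_\psi f_\gamma(w)$, which is $C_\psi f(\gamma w)$ times a unimodular factor independent of $f$. Hence $W_\psi(\pi(\gamma w)\psi)$ is a unimodular multiple of $F_{\gamma^{-1}}$, and Theorem~\ref{thm:main} applies.

For compactness, let $v=\operatorname{Im}w$ and $p=-i(z-\overline w)$. Expanding both Laguerre polynomials in \eqref{eq:wt} expresses $F(z)$ as a finite linear combination of terms $(yv)^{(\alpha+1)/2}y^kv^lp^{-\alpha-1-k-l}$. Since $y,v\le|p|$ and $|p|=2\sqrt{yv}\cosh(\rho(z,w)/2)$, the hypothesis of Proposition~\ref{prop:compact} holds with $\beta=(\alpha+1)/2$. \hfill$\Box$

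\subsection{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

By \eqref{eq:tiling}, the $\Gamma$-invariant sum $\sum_\gamma|F_\gamma(z)|^2$ is finite for almost every $z$. It is at least $m|F(z)|^2$, so $m$ is finite.

Let $V$ and $k_z$ be as in Section~\ref{sec:main}. For $\eps>0$, equip $D=\{f\in V:Cf\in\ell^2(\Gamma)\}$ with the inner product
\[
[f,h]:=\eps\langle f,h\rangle+\langle Cf,Ch\rangle_{\ell^2}.
\]
This is a Hilbert space, because each coordinate of $C$ is continuous on $V$, and the $\tau(\gamma)$ act on it unitarily. Define $G,K_z\in D$ by \eqref{eq:rep}, now for $f\in D$. As $\|Ck_z\|^2=\sum_\gamma|F_\gamma(z)|^2$, we have $k_z\in D$ for almost every $z$. For such $z$, the computation \eqref{eq:pointwise} acquires the single extra term $\eps\langle k_z,K_z\rangle=\eps[K_z,K_z]$. Consequently
\begin{equation}\label{eq:eps}
\int_\Omega k_z(z)\,d\mu(z)=[G,G]+\int_\Omega\eps[K_z,K_z]\,d\mu(z).
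\end{equation}

$(i)$ Since $m|\langle f,F\rangle|^2\le[f,f]$ for $f\in D$, we have $[G,G]\le1/m$. Given a finitely supported sequence $c$, let $\eta=\|k_z-\sum c_\gamma F_\gamma\|$. For $f\in D$, the Cauchy--Schwarz inequality gives
\[
|f(z)|\le\eta\|f\|+\|c\|\,\|Cf\|\le\big(\eta^2/\eps+\|c\|^2\big)^{1/2}[f,f]^{1/2},
\]
that is, $\eps[K_z,K_z]\le\eta^2+\eps\|c\|^2$. We can make $\eta$ arbitrarily small, so $\eps[K_z,K_z]\to0$ as $\eps\to0$. The choice $c=0$ bounds this quantity by $\kappa$. As $V=\W$, dominated convergence in \eqref{eq:eps} yields $\kappa|\Omega|\le1/m$.

$(ii)$ By hypothesis, there is $h\in V$ with $\langle h,F\rangle=1$ that is orthogonal to every $F_\gamma\notin\C F$. Then $[h,G]=1$ and $[h,h]=m+\eps\|h\|^2$. By \eqref{eq:eps} and the Cauchy--Schwarz inequality,
\[
\kappa|\Omega|\ge[G,G]\ge\frac{1}{m+\eps\|h\|^2},
\]
and we let $\eps\to0$. \hfill$\Box$

\end{document}
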